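\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\prob}{\mathbb P}\newcommand{\E}{\mathbb E}\newcommand{\R}{\mathbb R}
\newcommand{\T}{^{\mathrm T}}\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\mathsf d}\newcommand{\Op}{O_{\prob}}\newcommand{\op}{o_{\prob}}
\newcommand{\nm}[1]{\|#1\|}\newcommand{\nF}[1]{\|#1\|_{\mathrm F}}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
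\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}\newcommand{\bK}{\mathbf K}\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}\newcommand{\be}{\mathbf e}\newcommand{\bg}{\mathbf g}
\newcommand{\bq}{\mathbf q}\newcommand{\br}{\mathbf r}\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\one}{\mathbf 1}
\newcommand{\bLam}{\bm\Lambda}\newcommand{\bPi}{\bm\Pi}\newcommand{\cPi}{\overline{\bm\Pi}}
\newcommand{\bxi}{\bm\xi}\newcommand{\bze}{\bm\zeta}\newcommand{\bom}{\bm\omega}
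\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}

\title{\bf Optimal entrywise Berry--Esseen bounds for eigenvectors of
signal-plus-noise matrices at every sparsity level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Berry--Esseen bound for the rows of the leading eigenvectors of a low-rank
symmetric matrix observed with independent noise. It needs three moments and an eigenvalue
gap, and it does not involve the condition number of the signal. At signal strength $n\rho_n$
the bound is $O((n\rho_n)^{-1/2})$. Xie obtained $O((n\rho_n)^{-1/2}\log(n\rho_n))$ for
light-tailed noise and $n\rho_n\gtrsim\log n$. Once rows and columns of unusually large norm
are set to zero, our bound holds for every value of $n\rho_n$, with no gap condition.
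For random graphs we find the sharp threshold at which this trimming becomes necessary.
The untrimmed eigenvectors satisfy the bound when the smallest positive signal eigenvalue
exceeds $(1+\eps)\sqrt{2\log n/\log\log n}$, and their central limit theorem fails below
$(1-\eps)\sqrt{2\log n/\log\log n}$. For sparse graphs above the threshold, no Gaussian
law achieves a rate better than $(n\rho_n)^{-1/2}$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Networks and partially observed tables are often modeled by a random matrix whose expectation
has low rank. The leading eigenvectors of the observed matrix then estimate a latent feature
vector for each index. Confidence regions and tests for one index require the distribution of
one row of the eigenvector matrix. Two questions follow: how weak may the signal be for this
distribution to be approximately Gaussian, and how accurate is the approximation?

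\subsection{Overview}

Let $n\rho_n$ denote the signal strength, which for a graph is the order of the expected degree.
Xie \cite{Xie} proved a Berry--Esseen bound under the condition $n\rho_n\gtrsim\log n$, for
noise that is the sum of a bounded and a sub-Gaussian part and that satisfies row-wise and
spectral concentration hypotheses. For bounded rank and well-conditioned signals the rate is
$(n\rho_n)^{-1/2}\log(n\rho_n)$. We improve this theorem as follows.
\begin{enumerate}[(a)]
\item Theorem \ref{thm:main} removes the logarithm, the row-wise concentration hypothesis,
and all moment conditions beyond the third. Spectral concentration is replaced by an
eigenvalue gap. The rank and the condition number may grow, and the theorem implies the main
theorem of \cite{Xie} in its full generality.
\item Theorem \ref{thm:trim} gives the rate $(n\rho_n)^{-1/2}$ for the trimmed matrix with no
lower bound on $n\rho_n$ and no spectral hypothesis.
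\item Theorem \ref{thm:threshold} finds the sparsity threshold for untrimmed adjacency
matrices, including its constant. It is of order $\sqrt{\log n/\log\log n}$.
\item Theorem \ref{thm:lower} gives a matching lower bound on the rate for every sparse graph
model in our class that lies above the threshold.
\end{enumerate}

\subsection{A motivating example}

Let $\bA$ be the adjacency matrix of the Erd\H os--R\'enyi graph with loops and edge probability
$\rho_n\to0$, and let $\widehat\bu$ be its nonnegative leading unit eigenvector. One expects
\[
T_i=n\sqrt{\frac{\rho_n}{1-\rho_n}}\Big(\widehat u_i-\frac1{\sqrt n}\Big)
\approx\frac{\deg(i)-n\rho_n}{\sqrt{n\rho_n(1-\rho_n)}} .
\]
The right side is asymptotically normal whenever $n\rho_n\to\infty$. The condition
$n\rho_n\gtrsim\log n$ is what makes $\nm{\bA-\E\bA}$ of order $\sqrt{n\rho_n}$, and for this
reason it is described as minimal in \cite{Xie}. Our results show that the limit theorem
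does not need concentration on that scale.

The actual obstruction is a vertex of degree $m$, which creates an eigenvalue of size at least
$\sqrt m$. This overtakes the signal eigenvalue $n\rho_n$ when
$n\rho_n\approx\sqrt{2\log n/\log\log n}$. Above that point, the Kolmogorov distance from $T_i$
to $\mathrm N(0,1)$ has exact order $(n\rho_n)^{-1/2}$. Below it, the limit theorem fails. Deleting
the vertices of degree greater than $(n\rho_n)^{4/3}$ restores the upper bound for all $n\rho_n$.

\subsection{Related work}

Row-wise limit theorems were proved for dense random dot product graphs in \cite{Athreya}, and
under polylogarithmic sparsity conditions in \cite{Cape,TangPriebe}. The recent paper
\cite{ParkHao} treats a family of normalized embeddings when $n\rho_n\gg\log^2n$. The weakest
sparsity condition that we know for such a theorem is the one in \cite{Xie}. Xie and Zhang
\cite{XieZhang} obtain Edgeworth expansions for studentized eigenvector entries. These are
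finer than a Berry--Esseen bound, but they require polynomial growth of $n\rho_n$, separated
simple eigenvalues, and moments of growing order.

We use the leave-one-out method in the form developed in \cite{AFWZ,Xie}, and the
Berry--Esseen inequality of Shao and Zhang \cite{SZ}, which is also used in \cite{Xie}.
Trimming goes back at least to \cite{FO}; see also \cite{LLV}. The closest work below the
logarithmic scale is that of A.~Y.~Zhang \cite{Zhang}. It combines trimming with a leave-one-out
argument to find the error exponent of spectral clustering in block models of any diverging
degree. Its subject is the misclassification rate rather than normal approximation.

The role of large degrees in the extreme eigenvalues of sparse graphs was established in
\cite{KS,BBK1}, and \cite[Corollary 3.3]{BBK2} shows that $\nm{\bA-\E\bA}=o(n\rho_n)$ when
$n\rho_n\gg\sqrt{\log n/\log\log n}$. The crossover of the \emph{eigenvalues} is therefore
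known. Our arguments about stars follow \cite{KS,BBK1}, and we include them because we need
quantitative probabilities. What we add is the entrywise law of the eigenvectors all the way to
this crossover. Our bound on trimmed noise adapts the proof of \cite[Proposition 4.2]{BBK2};
related degree-weighted matrix inequalities appear in \cite{dOT}.

\subsection{Organization}

Section \ref{sec:prelim} describes the model and the method. Section \ref{sec:main} states the
general theorems, and Section \ref{sec:app} treats matrix completion and random graphs.
Section \ref{sec:disc} lists what remains open. All proofs are in the Supplement.

\subsection{Notations}

We write $\nm\cdot$ for the Euclidean and spectral norms, $\nF\cdot$ for the Frobenius norm,
$\lambda_k(\cdot)$ for the $k$th largest eigenvalue, $\preceq$ for the semidefinite order, and
$\be_j$ for the coordinate vectors. For a random vector $\bT\in\R^p$ and a law $\cN$ on $\R^p$, put
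\[
\dist(\bT,\cN)=\sup_{A\text{ convex, measurable}}|\prob(\bT\in A)-\cN(A)|,\qquad
\dist(\bT)=\dist(\bT,\mathrm N_p(\mathbf 0,\bI)).
\]
Constants denoted by $c,C$ or hidden in $\lesssim$ and $O(\cdot)$ are absolute, except that they
may depend on $K$ when Assumption \ref{as:reg} is in force, and also on $\eps$ in the results on
graphs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setup}

We observe the symmetric $n\times n$ matrix $\bA=\bP+\bE$. The signal $\bP$ is deterministic of
rank $d<n$, with $p\ge1$ positive eigenvalues. Write its spectral decomposition as
\[
\bP=\bU\bLam\bU\T-\bU_-\bLam_-\bU_-\T,\qquad
\bLam=\diag\{\lambda_1(\bP),\dots,\lambda_p(\bP)\},\qquad \bLam_-\succ0 .
\]
Put $\lambda=\lambda_p(\bP)$, $\bQ=[\bU,\bU_-]$, $\bu_j=\bU\T\be_j$ and $\bq_j=\bQ\T\be_j$.
We treat the positive eigenvalues. The results of Section \ref{sec:main} apply to the
negative ones on replacing $\bA$ by $-\bA$.

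Let $(\widehat\bU,\widehat\bLam)$ be the $p$ largest eigenpairs of $\bA$, chosen by a fixed
measurable rule. Let $\bW=\bW_1\bW_2\T$, where $\bW_1$ and $\bW_2$ hold the left and right
singular vectors of $\widehat\bU\T\bU$. The aligned eigenvectors and eigenvalues are
\begin{equation}\label{eq:YL}
\bY=\widehat\bU\bW,\qquad \bL=\bW\T\widehat\bLam\bW .
\end{equation}
Thus $\bA\bY=\bY\bL$, and $\bU\T\bY$ is symmetric and positive semidefinite. Fix $i\in[n]$ and
$\alpha\in\{0,1/2\}$, let $\bV_i=\sum_j\E(E_{ij}^2)\bu_j\bu_j\T$, and define
\begin{equation}\label{eq:T}
\bT_i=\bV_i^{-1/2}\bLam^{1-\alpha}\big(\bY|\bL|^\alpha-\bU\bLam^\alpha\big)\T\be_i,\qquad
\bze_i=\bV_i^{-1/2}\sum_{j=1}^nE_{ij}\bu_j ,
\end{equation}
where $|\bL|^0=\bI$. The choice $\alpha=0$ gives the eigenvectors, and $\alpha=1/2$ gives the
scaled eigenvectors. These are the two statistics of \cite[Theorem 3.1]{Xie}, up to
deterministic orthogonal maps, which do not change $\dist$. Every result below holds for both
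values of $\alpha$.

\subsection{Entrywise eigenvector analysis framework}

The leading term of $\bT_i$ is $\bze_i$, a standardized sum of independent vectors. The main
part of the remainder is $\be_i\T\bE(\bY'-\bU)$, where $\bY'$ is computed after the noise in row
and column $i$ has been removed. In \cite{AFWZ,Xie} this term is bounded with high probability.
That requires control of every row of $\bY'$, which is where $\log n$ enters. The tail bound also
produces the factor $\log(n\rho_n)$.

We keep this term as a random linear function of row $i$ of $\bE$. Its conditional variance
depends only on $\nF{\bY'-\bU}$, and the inequality of \cite{SZ} charges only its standard
deviation. The other terms are controlled by an exact identity (Lemma \ref{lem:exp}), in which
the noise enters through $\nF{\bE\bQ}$ and $\nF{\bQ\T\bE\bQ}$ and never through $\nm\bE$.

\section{Entrywise limit theorem for the eigenvectors}\label{sec:main}

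\subsection{Main results}

\begin{assumption}\label{as:noise}
The entries $(E_{jk})_{j\le k}$ are independent and centered, with $\E E_{jk}^2\le s^2$.
The matrix $\bV_i$ is invertible.
\end{assumption}

Define the noise-to-signal ratio $\theta=\sqrt n\,s/\lambda$, the coherence
$\mu_i=\max(1,\sqrt n\nm{\bq_i})$ of row $i$, and $\nu_i=s\nm{\bV_i^{-1/2}}\ge1$. For
$\eps\in(0,1)$ let
\begin{gather*}
\beta_i=\sum_{j=1}^n\E|E_{ij}|^3\Big\{\nm{\bV_i^{-1/2}\bu_j}^3+(ns^2)^{-3/2}\Big\},\qquad
r_i(\eps)=d\,\mu_i\nu_i\Big(\frac{\theta}{\eps^2}+\frac1{\sqrt n}\Big),\\
\pi(\eps)=\prob\{\lambda_{p+1}(\bA)>(1-\eps)\lambda\}.
\end{gather*}
By Weyl's inequality, $\pi(\eps)\le\prob\{\nm\bE>(1-\eps)\lambda\}$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{as:noise}, for every $n$ and every $\eps\in(0,1)$,
\[
\dist(\bT_i)\le C\sqrt p\,\{\beta_i+r_i(\eps)\}+\pi(\eps),
\]
where $C$ is an absolute constant.
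\end{theorem}

\begin{remark}
The bound does not involve $\nm\bP$ or the gaps among the positive eigenvalues of $\bP$.
Third moments are needed only in row $i$.
\end{remark}

The perturbation bound behind Theorem \ref{thm:main} is the following.

\begin{theorem}\label{thm:lin}
Under Assumption \ref{as:noise}, for every $\eps\in(0,1)$ there is an event $\cO$ with
\[
\prob(\cO^c)\le C\{\beta_i+r_i(\eps)\}+\pi(\eps),\qquad
\E\big(\nm{\bT_i-\bze_i}1_\cO\big)\le Cr_i(\eps).
\]
\end{theorem}

To express rates through the signal strength, we specialize to bounded rank and
well-conditioned signals. Let $\rho_n\in(0,1]$, and write $D=n\rho_n$ from now on.

\begin{assumption}\label{as:reg}
The entries $(E_{jk})_{j\le k}$ are independent and centered, and for a constant $K\ge1$:
\begin{enumerate}[(i)]
\item $|P_{jk}|\le K\rho_n$, and every nonzero eigenvalue of $\bP$ has modulus at least $D/K$;
\item $\E E_{jk}^2\le K\rho_n$ and $\E|E_{jk}|^3\le K\rho_n$;
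\item $\bV_i\succeq(\rho_n/K)\bI$.
\end{enumerate}
\end{assumption}

This assumption places no lower bound on $D$. We take $s^2=K\rho_n$ under it. Part (i) gives
$\nF\bP\le KD$ and $\nm{\bP\be_j}\le K\sqrt n\rho_n\le K\sqrt D$. Hence
\begin{equation}\label{eq:reg}
d\le K^4,\qquad \lambda\asymp D,\qquad \max_j\nm{\bq_j}\le K^2n^{-1/2},\qquad
\beta_i+r_i(\eps)\lesssim\eps^{-2}D^{-1/2}.
\end{equation}

The term $\pi(\eps)$ need not be small for very sparse or heavy-tailed noise. Trimming removes it.
Given $t>0$, draw $\tau$ uniformly from $[t,2t]$, independently of $\bA$. Let $\widetilde\bA$ be
$\bA$ with row $j$ and column $j$ set to zero for every $j$ such that $\nm{\bA\be_j}>\tau$.
Define $\widetilde\bT_i$ by \eqref{eq:YL} and \eqref{eq:T}, using the eigenpairs of
$\widetilde\bA$ and the same $\bU,\bLam,\bV_i$.

\begin{theorem}\label{thm:trim}
Under Assumption \ref{as:reg} there are $c,C>0$, depending only on $K$, with the following
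property. If $t=D^{2/3}$, or if $D^{2/3}\le t\le cD$, then for every $n$ and $\rho_n$,
\[
\dist(\widetilde\bT_i)\le C(n\rho_n)^{-1/2}.
\]
If the entries of $\bA$ lie in $\{0,1\}$, the same bound holds with the nonrandom level $\tau=t$.
\end{theorem}

\begin{corollary}\label{cor:light}
Suppose that Assumption \ref{as:reg} holds and that $\E\exp(E_{jk}^2/K)\le1+K\rho_n$ for all
$j,k$. There is $C=C(K)$ such that $\dist(\bT_i)\le C(n\rho_n)^{-1/2}$ whenever
$n\rho_n\ge C\sqrt{\log n}$.
\end{corollary}

\subsection{Comparison with existing results}

We check that Theorem \ref{thm:main} implies \cite[Theorem 3.1]{Xie}, also when the rank grows.
In the notation of that paper, put $M=\nm\bX_{2\to\infty}$ and $\ell=\lambda_d(\bm\Delta_n)$, and
let $\bm\Sigma,\bm\Gamma$ be the two covariance matrices for row $i$. Its assumptions give
$d\ell\le M^2\lesssim1$, $\lambda\ge D\ell$, $\mu_i\le M\ell^{-1/2}$,
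$\E|E_{jk}|^3\lesssim\rho_n$ and $\pi(1/2)\lesssim1/n$, and allow $s^2\asymp\rho_n$. Here
constants may depend on those in the assumptions. Up to a rotation,
$\bV_i=\rho_n\bm\Delta_{n+}^{1/2}\bm\Sigma\bm\Delta_{n+}^{1/2}
=\rho_n\bm\Delta_{n+}\bm\Gamma\bm\Delta_{n+}$.

The term $\sqrt p\sum_j\E|E_{ij}|^3\nm{\bV_i^{-1/2}\bu_j}^3$ is at most the third-moment term of
\cite{Xie}. The rest of our bound is at most a constant times
\[
\frac{d^{1/2}M^3}{D^{1/2}}\min\Big\{\frac{\nm{\bm\Sigma^{-1/2}}}{\ell^{3}},
\frac{\nm{\bm\Gamma^{-1/2}}}{\ell^{7/2}}\Big\}.
\]
The first terms of the two bounds in \cite{Xie} are at least
\[
\frac{d^{1/2}M^2\nm{\bm\Sigma^{-1/2}}}{D^{1/2}\ell^{5/2}}\max(\ell^{-2},\log D)
\quad\text{and}\quad
\frac{d^{1/2}M\nm{\bm\Gamma^{-1/2}}}{D^{1/2}\ell^{5/2}}\max(\ell^{-2},\log D).
\]
Each exceeds ours by a factor of order at least $\sqrt{\log D}$, and of order $\log D$ when
$\ell\asymp1$. Finally, the noise condition of \cite{Xie} implies the exponential moment bound in
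Corollary \ref{cor:light}. Under Assumption \ref{as:reg}, the range for that noise class
therefore extends from $\log n$ to $\sqrt{\log n}$ without trimming.

\section{Applications}\label{sec:app}

\subsection{Symmetric noisy matrix completion}

Let $A_{jk}=(P_{jk}+\varepsilon_{jk})I_{jk}/\rho_n$ for $j\le k$. The variables
$I_{jk}\sim\mathrm{Bernoulli}(\rho_n)$ and the centered errors $\varepsilon_{jk}$ are all
independent. Suppose that parts (i) and (iii) of Assumption \ref{as:reg} hold. Since
\[
E_{jk}=(P_{jk}/\rho_n)(I_{jk}-\rho_n)+(\varepsilon_{jk}/\rho_n)I_{jk},
\]
part (ii) holds, with a larger $K$, whenever $\E|\varepsilon_{jk}/\rho_n|^3$ is bounded.
Theorem \ref{thm:trim} then gives the rate $(n\rho_n)^{-1/2}$ at every sampling rate. For Gaussian
errors of variance $O(\rho_n^2)$, Corollary \ref{cor:light} gives this rate without trimming when
$n\rho_n\ge C\sqrt{\log n}$. The application in \cite[Section 4.1]{Xie} requires
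$n\rho_n\gg\log n$ and variance of order $\rho_n^4$. Variance of order $\rho_n^2$ is proposed
there as an extension.

\subsection{Eigenvectors of random dot product graphs}

Now let $A_{jk}\sim\mathrm{Bernoulli}(P_{jk})$ independently for $j\le k$. We call a sequence of
such models \emph{regular} if $n\rho_n\to\infty$ and Assumption \ref{as:reg} holds for all $i$
with a fixed $K$. Part (ii) of the assumption follows from part (i) here, and $\bP$ may be
indefinite. Theorem \ref{thm:trim} applies to every regular sequence. For the untrimmed graph
the critical value of $\lambda$ is
\[
\lambda_*=\sqrt{\frac{2\log n}{\log\log n}} .
\]

\begin{theorem}\label{thm:threshold}
Consider a regular sequence of graph models, and fix $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item If $\lambda\ge(1+\eps)\lambda_*$, then $\max_i\dist(\bT_i)=O((n\rho_n)^{-1/2})$.
\item If $\lambda\le(1-\eps)\lambda_*$, then $\liminf_n n^{-1}\sum_{i=1}^n\dist(\bT_i)>0$.
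\end{enumerate}
\end{theorem}

Thus the normal approximation fails for a positive fraction of the vertices below the threshold.
In particular, $\pi(\eps)$ cannot be dropped from Theorem \ref{thm:main}. Above the threshold
the rate is exact, and correcting the mean or the covariance does not improve it.

\begin{theorem}\label{thm:lower}
In the setting of Theorem \ref{thm:threshold}(i), suppose that $\rho_n\to0$. Then for every fixed $i$,
\[
\liminf_{n\to\infty}\ \sqrt{n\rho_n}\ \inf_{\cN}\dist(\bT_i,\cN)>0,
\]
where the infimum is over all Gaussian laws on $\R^p$.
\end{theorem}

\section{Discussion}\label{sec:disc}

For regular sparse graph models, the results above determine the rate of the row-wise normal
approximation and its range of validity. Three questions remain. We do not claim that the powers
of $d$ and $\eps$ in Theorem \ref{thm:main} are optimal. Theorem \ref{thm:threshold} does not
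cover the window $\lambda=(1+o(1))\lambda_*$. Finally, the trimming level in Theorem \ref{thm:trim}
may vary over a polynomial range, but we have not analyzed a level estimated from the data.

\appendix
\bigskip
\begin{center}\Large\bf Supplement: Proofs\end{center}

\section{Technical preparations}

We use two results from the literature.

\begin{theorem}[{\cite[Corollary 2.2]{SZ}}]\label{thm:SZ}
Let $X_1,\dots,X_n$ be independent. Let $\bxi_j\in\R^p$ be a centered function of $X_j$, with
$\sum_j\E\bxi_j\bxi_j\T=\bI$, and put $\bze=\sum_j\bxi_j$. Let $\bT$ be a function of
$X_1,\dots,X_n$, and suppose that $\Delta\ge\nm{\bT-\bze}1_\cO$ for an event $\cO$. If
$\Delta^{(j)}$ is a function of $(X_k)_{k\ne j}$ for each $j$, then
\[
\dist(\bT)\le259\sqrt p\sum_j\E\nm{\bxi_j}^3+2\E(\nm\bze\Delta)
+2\sum_j\E\big(\nm{\bxi_j}|\Delta-\Delta^{(j)}|\big)+\prob(\cO^c).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.5 with $q=\kappa=1$, and Lemma 4.1]{BBK2}}]\label{thm:BBK}
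Let $\bH$ be a real symmetric $n\times n$ matrix. Let $\bB$ be its nonbacktracking matrix,
$B_{(jk),(lm)}=H_{lm}1\{k=l,\ j\ne m\}$.
\begin{enumerate}[(i)]
\item Suppose that $(H_{jk})_{j\le k}$ are independent and centered, with $|H_{jk}|\le1$ and
$\E H_{jk}^2\le1/n$. For $z\ge1$, the spectral radius of $\bB$ is at least $z$ with
probability at most $Cn^{3-c\log z}$.
\item Suppose that $z^2\ne H_{jk}^2$ for all $j,k$. Define $\bH(z)$ and the diagonal matrix $\bM(z)$ by
\[
H_{jk}(z)=\frac{zH_{jk}}{z^2-H_{jk}^2},\qquad M_{jj}(z)=1+\sum_k\frac{H_{jk}^2}{z^2-H_{jk}^2}.
\]
Then $z$ is an eigenvalue of $\bB$ if and only if $\bM(z)-\bH(z)$ is singular.
\end{enumerate}
\end{theorem}

We also use four elementary facts.
\begin{enumerate}[(F1)]
\item Let $\bM_1,\bM_2$ be symmetric, with eigenvalues $x_k$ and $y_l$. With rows and columns
expressed in the two eigenbases, $\bM_1\bX-\bX\bM_2$ has entries $(x_k-y_l)X_{kl}$. If the two
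matrices have the same size, then $f(\bM_1)-f(\bM_2)$ has entries $\{f(x_k)-f(y_l)\}O_{kl}$,
where $O_{kl}$ are the inner products of the eigenvectors.
\item For deterministic $\bM,\bx,\by$, we have $\E\nm{\be_j\T\bE\bM}^2\le s^2\nF\bM^2$ and
$\E(\bx\T\bE\by)^2\le2s^2\nm\bx^2\nm\by^2$.
\item Every symmetric $\bM$ satisfies $\pm\bM\preceq\diag(\sum_k|M_{jk}|)_j$.
\item A sum of independent Bernoulli variables with mean at most $\bar m$ is at least $m$ with
probability at most $(e\bar m/m)^m$.
\end{enumerate}

\section{Auxiliary results}

The first two lemmas are deterministic.

\begin{lemma}\label{lem:exp}
Let $\bG$ be symmetric and $\eps\in(0,1)$. Put $a=\nF{\bG\bQ}$, $b=\nF{\bQ\T\bG\bQ}$ and
$h=b+a^2/(\eps^2\lambda)$. Suppose that
\begin{equation}\label{eq:hyp}
\lambda_{p+1}(\bP+\bG)\le(1-\eps)\lambda,\qquad a\le\eps\lambda/2 .
\end{equation}
Let $\bY,\bL$ be computed from $\bP+\bG$ as in \eqref{eq:YL}. Then $h\le2a/\eps\le\lambda$, and
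\[
\bL\succeq(1-\eps/2)\lambda\bI,\quad \bU\T\bY\succeq\bI/2,\quad
\nF{\bY-\bU}\le\frac{\sqrt2a}{\eps\lambda},\quad \nF{\bL-\bLam}\lesssim h .
\]
Moreover, with $\bJ=\bL^{\alpha-1}\bLam^{1-\alpha}$ and $\bH=\bQ\T(\bP\bY\bJ-\bU\bLam)$,
\begin{equation}\label{eq:identity}
(\bY\bL^\alpha-\bU\bLam^\alpha)\bLam^{1-\alpha}=\bG\bY\bJ+\bQ\bH,\qquad
\nm{\bJ-\bI}\lesssim h/\lambda,\qquad\nF\bH\lesssim h .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $h$ follows from $b\le a\le\eps\lambda/2$. Since
$\bU\T(\bP+\bG)\bU\succeq(\lambda-a)\bI$, the min-max principle gives the bound on $\bL$.

Let $(\bY_\perp,\bL_\perp)$ be the other $n-p$ eigenpairs of $\bP+\bG$, and put
$\bK=\bY_\perp\T\bU$ and $\bC=\bU\T\bY$. Then $\bL_\perp\bK-\bK\bLam=\bY_\perp\T\bG\bU$.
For $l\le p$, the number $\lambda_l(\bP)$ exceeds each eigenvalue of $\bL_\perp$ by at least
$\eps\lambda_l(\bP)$. By (F1),
\[
\nF{\bK\bLam}\le a/\eps,\qquad \nF\bK\le a/(\eps\lambda)\le1/2 .
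\]
Now $\bC\succeq0$ and $\bC^2=\bI-\bK\T\bK$. Therefore $\bC\succeq\bI/2$,
$\nF{\bY-\bU}^2=2\tr(\bI-\bC)\le2\nF\bK^2$, and
\[
\nF{(\bI-\bC)\bLam}=\nF{(\bI+\bC)^{-1}\bK\T\bK\bLam}\le a^2/(\eps^2\lambda)\le h .
\]
It also follows that $\nF{\bQ\T\bG\bY}\le b+a\nF{\bY-\bU}\le2h$.

Multiplying $(\bP+\bG)\bY=\bY\bL$ by $\bU\T$ and by $\bU_-\T$ gives
\[
\bC(\bL-\bLam)=(\bI-\bC)\bLam-\bLam(\bI-\bC)+\bU\T\bG\bY,\qquad
\bLam_-(\bU_-\T\bY)+(\bU_-\T\bY)\bL=\bU_-\T\bG\bY .
\]
The first equation yields $\nF{\bL-\bLam}\le8h$. In the second, $\bLam_-$ and $\bL$ are positive
definite, so (F1) yields $\nF{\bLam_-\bU_-\T\bY}\le2h$. Next,
$|x^\alpha-y^\alpha|y^{1-\alpha}\le|x-y|$ for $x,y>0$. By (F1) again,
$\nF{\bL^\alpha\bLam^{1-\alpha}-\bLam}\le\nF{\bL-\bLam}$.

The identity in \eqref{eq:identity} holds because $\bY\bL^\alpha=(\bP+\bG)\bY\bL^{\alpha-1}$ and
the columns of $\bP\bY\bJ-\bU\bLam$ lie in the range of $\bQ$. Since
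$\bJ-\bI=\bL^{-1}(\bL^\alpha\bLam^{1-\alpha}-\bL)$, we get $\nm{\bJ-\bI}\lesssim h/\lambda\le1$.
Finally, the two blocks of $\bH$ are
\[
(\bLam\bC-\bL)\bJ+(\bL^\alpha\bLam^{1-\alpha}-\bLam)\qquad\text{and}\qquad-\bLam_-\bU_-\T\bY\bJ ,
\]
and both have Frobenius norm $O(h)$.
\end{proof}

\begin{lemma}\label{lem:stab}
Suppose that $\bG$ and $\bG'$ both satisfy \eqref{eq:hyp}, and let $\bY,\bY'$ be their aligned
eigenvector matrices. Then $\nF{\bY-\bY'}\lesssim\nF{(\bG-\bG')\bY'}/(\eps\lambda)$.
\end{lemma}

\begin{proof}
This combines the Davis--Kahan argument with the Lipschitz continuity of the polar factor
(compare \cite{Li}). We have
$\bL_\perp\bY_\perp\T\bY'-\bY_\perp\T\bY'\bL'=\bY_\perp\T(\bG-\bG')\bY'$, and the spectra of
$\bL_\perp$ and $\bL'$ are at least $\eps\lambda/2$ apart. By (F1),
\[
\nF{\bY\bY\T-\bY'{\bY'}\T}=\sqrt2\nF{\bY_\perp\T\bY'}\le2\sqrt2\,\nF{(\bG-\bG')\bY'}/(\eps\lambda).
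\]
Put $\bX=\bY-\bY'$ and $\bC'=\bU\T\bY'$. Then $(\bY\bY\T-\bY'{\bY'}\T)\bU=\bY\bC-\bY'\bC'$.
The symmetric part of $\bI-\bY\T\bY'$ is $\bX\T\bX/2$, so
\[
\tr\{(\bY\bC-\bY'\bC')\T\bX\}=\tfrac12\tr\{(\bC+\bC')\bX\T\bX\}\ge\tfrac12\nF\bX^2 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

In the next two lemmas, $\bE$ has independent centered upper-triangular entries of variance at
most $s^2$.

\begin{lemma}\label{lem:row}
Let $m_j=\sum_k\E|E_{jk}|^3$ and $x\ge2\sqrt n\,s$. Then
\[
\prob(\nm{\bE\be_j}>x)\le3m_j/x^3,\qquad
\E\big[\nm{\bE\be_j}^21\{\nm{\bE\be_j}>x\}\big]\le9m_j/x .
\]
\end{lemma}

\begin{proof}
Some entry of the row exceeds $x$ in modulus with probability at most $m_j/x^3$. The sum
$\sum_kE_{jk}^21\{|E_{jk}|\le x\}$ has mean at most $x^2/4$ and variance at most $xm_j$.
Chebyshev's inequality gives the first bound, and integrating it gives the second.
\end{proof}

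\begin{lemma}\label{lem:weighted}
Let $t\ge\sqrt n\,s$. With probability at least $1-C/n$,
\[
\pm\bE\preceq C\diag\big(t+\nm{\bE\be_j}^2/t\big)_{j\in[n]} .
\]
\end{lemma}

\begin{proof}
Let $E^\flat_{jk}=E_{jk}1\{|E_{jk}|\le t\}$ and $\bH=(\bE^\flat-\E\bE^\flat)/(2t)$. By
Theorem \ref{thm:BBK}(i), there is an absolute $z\ge2$ such that the spectral radius of $\bB$ is
less than $z$ with probability at least $1-C/n$. On this event, the symmetric matrix
$\bM(x)-\bH(x)$ is nonsingular for all real $|x|\ge z$. It tends to $\bI$ as $|x|\to\infty$, so it
is positive definite at $x=\pm z$. That is, $\pm z\bH(z)\preceq z\bM(z)$. We also have
\[
zM_{jj}(z)\le z+\nm{\bH\be_j}^2,\qquad |zH_{jk}(z)-H_{jk}|\le H_{jk}^2 .
\]
By (F3), $\pm\bH\preceq\diag(z+2\nm{\bH\be_j}^2)$. Since $|\E E^\flat_{jk}|\le s^2/t\le t/n$,
\[
\nm{\bH\be_j}^2\le\nm{\bE\be_j}^2/t^2+1,\qquad|E_{jk}-2tH_{jk}|\le E_{jk}^2/t+t/n .
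\]
Apply (F3) to $\bE-2t\bH$ and add the two bounds.
\end{proof}

\section{Proofs for Section \ref{sec:main}}

\subsection{A common leave-one-out bound}

Fix $i$, and put $w=\sqrt n\,s$ and $\bg=\bE\be_i$. Let $\bE'$ be $\bE$ with row and column $i$
set to zero. Let $\cF$ be a $\sigma$-field that is independent of $\bg$ and makes $\bE'$
measurable. Let $S\subset[n]$ be an $\cF$-measurable set containing $i$, and let $\bPi$ be the
coordinate projection onto $S$. Write
\[
\bPi\bA\bPi=\bP+\bF+\bN,\qquad \bF=\bPi(\bP+\bE')\bPi-\bP,\qquad\bN=\bPi(\bE-\bE')\bPi .
\]
The matrix $\bF$ is $\cF$-measurable. From now on, $a=\nF{\bF\bQ}$ and $b=\nF{\bQ\T\bF\bQ}$.
Let $\bT$ be the statistic \eqref{eq:T} computed from $\bPi\bA\bPi$.

\begin{proposition}\label{prop:loo}
Let Assumption \ref{as:noise} hold. Suppose that $\cG_0\in\cF$ and $\Gamma\ge1$ satisfy
\begin{equation}\label{eq:moments}
\E(a^21_{\cG_0})\le\Gamma dw^2,\qquad\E(b1_{\cG_0})\le\Gamma d(s+w\theta).
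\end{equation}
Put $\pi_0=\prob(\cG_0^c)+\prob\{\lambda_{p+1}(\bPi\bA\bPi)>(1-\eps)\lambda\}$. Then
\[
\dist(\bT)\le C\sqrt p\{\beta_i+\Gamma r_i(\eps)\}+\pi_0 .
\]
Moreover, there is an event $\cO$ with $\prob(\cO^c)\le C\{\beta_i+\Gamma r_i(\eps)\}+\pi_0$ and
$\E(\nm{\bT-\bze_i}1_\cO)\le C\Gamma r_i(\eps)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: events.} Put $\delta=(a+w)/(\eps\lambda)$ and
\begin{align*}
\cG&=\cG_0\cap\{\delta\le1/12\}\cap\{\lambda_{p+1}(\bP+\bF)\le(1-\eps/2)\lambda\}\in\cF,\\
\cO&=\cG_0\cap\{\delta\le1/12\}\cap\{\nm\bg\le2w\}\cap\{\lambda_{p+1}(\bPi\bA\bPi)\le(1-\eps)\lambda\}.
\end{align*}
By \eqref{eq:moments}, $\E(\delta^21_{\cG_0})\lesssim\Gamma d\theta^2/\eps^2$. Markov's inequality
for $\delta$ and Lemma \ref{lem:row} give the stated bound on $\prob(\cO^c)$.

On $\cO$ we have $\nF\bN\le\sqrt2\nm\bg\le3w\le\eps\lambda/4$. Weyl's inequality gives
$\cO\subset\cG$, and $\nF{(\bF+\bN)\bQ}\le a+3w\le\eps\lambda/4$. Hence \eqref{eq:hyp} holds with
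$\eps/2$ in place of $\eps$, for $\bG=\bF$ on $\cG$ and for $\bG=\bF+\bN$ on $\cO$. Denote the
objects of Lemma \ref{lem:exp} by $\bY',\bL',\bJ',\bH'$ in the first case and by
$\bY,\bL,\bJ,\bH$ in the second. Set $\bY'=\bU$ outside $\cG$, so that $\bY'$ is $\cF$-measurable.
On $\cO$, the lemma gives
\begin{equation}\label{eq:sizes}
\nF{\bY'-\bU}+\nm{\bJ-\bI}\lesssim\delta,\qquad
\nF\bH+\lambda\nm{\bJ-\bI}\lesssim b+\nF{\bQ\T\bN\bQ}+\lambda\delta^2 .
\end{equation}
The bound $\nF{\bY'-\bU}\lesssim\delta$ holds everywhere.

\textbf{Step 2: the remainder on $\cO$.} Eigenvectors of $\bPi\bA\bPi$ and $\bPi(\bP+\bE')\bPi$
with nonzero eigenvalues are supported on $S$. Thus $\bPi\bY=\bY$ and $\bPi\bY'=\bY'$. Also
$\be_i\T\bF=-\be_i\T\bP(\bI-\bPi)$ and $\be_i\T\bN=\bg\T\bPi$. It follows that
\[
\be_i\T\bF\bY'=0,\qquad\be_i\T(\bF+\bN)\bY=\bg\T\bY .
\]
Row $i$ of \eqref{eq:identity} for $\bG=\bF$ and $\alpha=0$ now gives
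$\nm{\be_i\T\bY'}\lesssim\nm{\bq_i}$. Row $i$ of \eqref{eq:identity} for $\bG=\bF+\bN$ gives
\begin{equation}\label{eq:decomp}
\{\bV_i^{1/2}(\bT-\bze_i)\}\T=\bg\T(\bY'-\bU)+\bg\T(\bY-\bY')+\bg\T\bY(\bJ-\bI)+\bq_i\T\bH .
\end{equation}
Write $\bN=\be_i\br\T+\br_0\be_i\T$, where $\br=\bPi\bg$ and $\br_0=\br-g_i\be_i$.
By Lemma \ref{lem:stab},
\begin{equation}\label{eq:loo}
\eps\lambda\nF{\bY-\bY'}\lesssim\nF{\bN\bY'}\lesssim\nm{\bg\T\bY'}+w\nm{\bq_i}.
\end{equation}
Since $\nm\bg\le2w$ and $w/(\eps\lambda)\le\delta$, this implies
\[
\nm{\bg\T(\bY-\bY')}\lesssim\delta\nm{\bg\T\bY'}+\lambda\delta^2\nm{\bq_i}.
\]
Insert this and \eqref{eq:sizes} in \eqref{eq:decomp}. We obtain $\nm{\bT-\bze_i}1_\cO\le\Delta$, where
\[
\Delta=C\nm{\bV_i^{-1/2}}\Big\{\nm{\bg\T(\bY'-\bU)}+\delta\nm{\bg\T\bU}
+\nm{\bq_i}\nF{\bQ\T\bN\bQ}+\nm{\bq_i}(b+\lambda\delta^2)\Big\}1_\cG .
\]

\textbf{Step 3: conditional moments.} Put $v=\{\E(\Delta^2\mid\cF)\}^{1/2}$. By (F2) and
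$\nF{\bQ\T\bN\bQ}\le\nm{\bQ\T\br}+\nm{\bQ\T\br_0}$,
\begin{equation}\label{eq:v}
v\lesssim\nm{\bV_i^{-1/2}}\big\{s\sqrt d\,\delta+\nm{\bq_i}(s\sqrt d+b+\lambda\delta^2)\big\}1_\cG .
\end{equation}
Use \eqref{eq:moments}, $\lambda\theta^2=w\theta$ and $\nm{\bq_i}\le\mu_i/\sqrt n$. This gives
$\E v\lesssim\Gamma r_i(\eps)$, which proves the bound on $\E(\nm{\bT-\bze_i}1_\cO)$.

\textbf{Step 4: normal approximation.} Apply Theorem \ref{thm:SZ} conditionally on $\cF$, with
$X_j=g_j$ and $\bxi_j=g_j\bV_i^{-1/2}\bu_j$. Given $\cF$, we can write
\[
\Delta=\Delta_0+\sum_{k=1}^3\Big\|\sum_jg_j\mathbf b_{jk}\Big\|,
\]
where $\Delta_0\ge0$ and the Euclidean vectors $\mathbf b_{jk}$ are fixed. Define $\Delta^{(j)}$ by
setting $g_j=0$. Then $|\Delta-\Delta^{(j)}|\le\sum_k|g_j|\nm{\mathbf b_{jk}}$. The $g_j$ are
independent and centered, so for each $k$,
\[
\sum_j\E(g_j^2)\nm{\mathbf b_{jk}}^2
=\E\Big(\Big\|\sum_jg_j\mathbf b_{jk}\Big\|^2\,\Big|\,\cF\Big)\le v^2 .
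\]
Also $\sum_j\E\nm{\bxi_j}^2=\E\nm{\bze_i}^2=p$. The Cauchy--Schwarz inequality gives
\[
\E(\nm{\bze_i}\Delta\mid\cF)\le\sqrt p\,v,\qquad
\sum_j\E\big(\nm{\bxi_j}|\Delta-\Delta^{(j)}|\mid\cF\big)\le3\sqrt p\,v .
\]
The conditional law of $\bT$ is therefore within
$259\sqrt p\,\beta_i+8\sqrt p\,v+\prob(\cO^c\mid\cF)$ of the standard normal law on convex sets.
Take expectations.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:lin}}

Take $S=[n]$ and $\cF=\sigma(\bE')$, and let $\cG_0$ be the whole sample space. Then $\bF=\bE'$.
By (F2), $\E a^2\le dw^2$ and $\E b^2\le2d^2s^2$. Proposition \ref{prop:loo} applies with
$\Gamma=2$ and $\pi_0=\pi(\eps)$. \qed

\subsection{Proofs of Theorem \ref{thm:trim} and Corollary \ref{cor:light}}

We may assume that $D$ exceeds a large constant depending on $K$, since otherwise the bound is
trivial. Then $D^{2/3}\le t\le cD$, $t\ge8w$ and $\max_j\nm{\bP\be_j}\le t/4$. Put
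$z_j=\nm{\bE'\be_j}$. For $j\ne i$, put $y_j^2=\sum_{k\ne i}A_{jk}^2$, so that $|y_j-z_j|\le t/4$.
Take
\[
\cF=\sigma(\tau,\bE'),\qquad S=\{i\}\cup\{j\ne i:y_j\le\tau\},\qquad\cPi=\bI-\bPi .
\]
Then $z_j\le3t$ for $j\in S$, and $z_j>t/2$ for $j\notin S$. Lemma \ref{lem:row} and $t^3\ge D^2$ give
\begin{equation}\label{eq:tails}
\prob(\nm\bg>t/4)+\prob(z_j>t/2)\lesssim1/D,\qquad\E[z_j^21\{z_j>t/2\}]\lesssim D/t .
\end{equation}

\textbf{Step 1: row $i$ rarely affects the trimming.} Suppose that $\nm\bg\le t/4$. Then
$\nm{\bA\be_i}\le t/2$, so row $i$ is retained. The set of retained indices differs from $S$ at
$j\ne i$ only if
\begin{equation}\label{eq:border}
y_j^2\le\tau^2<y_j^2+A_{ij}^2 .
\end{equation}
This forces $y_j^2>3t^2/4$, and hence $z_j>t/2$. Given $\bA$, the event \eqref{eq:border} has
probability at most $A_{ij}^2/t^2$. Since $A_{ij}$ and $z_j$ are independent,
\[
\prob(\widetilde\bA\ne\bPi\bA\bPi)\le\prob(\nm\bg>t/4)
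+t^{-2}\sum_{j\ne i}\E(A_{ij}^2)\prob(z_j>t/2)\lesssim1/D .
\]
If $\bA$ is binary and $\tau=t$, then \eqref{eq:border} forces $A_{ij}=1$ and $y_j^2>t^2-1$.
By (F4), this happens for some $j$ with probability at most
$KD\{eKD/(t^2-1)\}^{t^2-1}\lesssim1/D$. In both cases it suffices to bound $\dist(\bT)$.

\textbf{Step 2: the gap.} Let $\bD=\diag(t+z_j^2/t)$, and let $\cG_0$ be the event of
Lemma \ref{lem:weighted} for $\bE'$. Then $\prob(\cG_0^c)\lesssim1/n$, and on $\cG_0$,
\begin{equation}\label{eq:DED}
\nm{\bD^{-1/2}\bE'\bD^{-1/2}}\lesssim1,\qquad\nm{\bD^{1/2}\bPi}^2\le10t .
\end{equation}
The matrix $\bPi\bP\bPi$ has at most $p$ positive eigenvalues. On $\cG_0\cap\{\nm\bg\le t/4\}$
we therefore have
\[
\lambda_{p+1}(\bPi\bA\bPi)\le\nm{\bPi\bE'\bPi}+\nm\bN\le Ct\le\lambda/2
\]
if $c$ is small. Thus $\pi_0\lesssim1/D$ for $\eps=1/2$.

\textbf{Step 3: the moments.} Put $\Omega=\sum_{j\notin S}z_j^2\nm{\bq_j}^2$ and $\gamma=\nF{\cPi\bQ}$.
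Since $z_j>t/2$ outside $S$,
\[
\gamma^2\le4\Omega/t^2,\qquad\nF{\bD^{1/2}\cPi\bQ}^2\le5\Omega/t .
\]
By \eqref{eq:tails}, $\E\Omega\lesssim D/t$ and $\E\gamma^2\lesssim1/D$. On $\cG_0$,
\eqref{eq:DED} gives
\[
\nF{\bPi\bE'\cPi\bQ}^2\lesssim\Omega,\qquad\nF{\bQ\T\cPi\bE'\cPi\bQ}\lesssim\Omega/t .
\]
Now use $\bP=\bP\bQ\bQ\T=\bQ\bQ\T\bP$ and the expansions
\[
\bPi\bP\bPi-\bP=-\cPi\bP-\bPi\bP\cPi,\qquad
\bPi\bE'\bPi=\bPi\bE'-\bPi\bE'\cPi=\bE'-\cPi\bE'-\bE'\cPi+\cPi\bE'\cPi .
\]
On $\cG_0$ they yield
\begin{align*}
a&\le\nF{\bE'\bQ}+C\sqrt\Omega+2\nm\bP\gamma,\\
b&\le\nF{\bQ\T\bE'\bQ}+2\gamma\nF{\bE'\bQ}+C\Omega/t+2\nm\bP\gamma^2 .
\end{align*}
By (F2) and the Cauchy--Schwarz inequality, $\E(a^21_{\cG_0})\lesssim D$ and
$\E(b1_{\cG_0})\lesssim1$. Since $w^2\asymp D$ and $w\theta\asymp1$, condition \eqref{eq:moments}
holds with $\Gamma=O(1)$. Proposition \ref{prop:loo} and \eqref{eq:reg} prove
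Theorem \ref{thm:trim}.

For Corollary \ref{cor:light}, take $t=cD$. The exponential Markov inequality gives
\[
\prob(\widetilde\bA\ne\bA)\le\sum_j\prob(\nm{\bE\be_j}>t/2)\le n\exp\{KD-t^2/(4K)\},
\]
which is at most $1/n$ when $D\ge C\sqrt{\log n}$. \qed

\section{Proofs for Section \ref{sec:app}}

Write $\deg(j)=\sum_kA_{jk}=\nm{\bA\be_j}^2$. We have $\lambda\asymp D\to\infty$ and
$\lambda_*^2\log\lambda_*=(1+o(1))\log n$. By (F4), for every fixed $\eta>0$,
\begin{equation}\label{eq:deg}
\prob\{\deg(j)\ge\eta\lambda^2\}\le\exp\{-(\eta-o(1))\lambda^2\log\lambda\}.
\end{equation}
If $D\le\log n$, the probability that some two vertices have six other common neighbors is at most
$n^8(K\rho_n)^{12}=O(1/n)$. Outside that event,
\begin{equation}\label{eq:codeg}
[\bA^2]_{jl}\le7\qquad\text{for all }j\ne l .
\end{equation}

\subsection{Proof of Theorem \ref{thm:threshold}(i)}

By Theorem \ref{thm:main} and \eqref{eq:reg}, it suffices to prove that
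\begin{equation}\label{eq:gap}
\pi(\eps/8)=O(1/D).
\end{equation}
Here $\lambda^2\log\lambda\ge\{(1+\eps)^2-o(1)\}\log n$. Put $m=\lambda^2/(1+\eps)$, so that
$\sqrt m\le(1-\eps/4)\lambda$. By \eqref{eq:deg} and a union bound, all degrees are at most $m$
except with probability $\exp(-c\lambda^2\log\lambda)=O(1/D)$.

Let $t=\eta\lambda$ for a small fixed $\eta$, and let $\cH=\{j:\deg(j)>t^2\}$. In this proof, $\cPi$ is
the coordinate projection onto $\cH$ and $\bPi=\bI-\cPi$. For $j\notin\cH$ and large $n$ we have
$\nm{\bE\be_j}\le2t$. If $\eta$ is small enough, Lemma \ref{lem:weighted} gives, with probability
$1-O(1/n)$,
\begin{equation}\label{eq:low}
\lambda_{p+1}(\bPi\bA\bPi)\le\nm{\bPi\bE\bPi}\le Ct\le\eps\lambda/16 .
\end{equation}
If $D>\log n$, then $\cH$ is empty with probability $1-O(1/n)$ by \eqref{eq:deg}, and
\eqref{eq:gap} follows.

Assume now that $D\le\log n$, and put $k=\lceil3/\eta^2\rceil$. Suppose that some vertex has $k$
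vertices of $\cH$ within distance two. Then the graph contains a tree on $l\le2k+1$ vertices, $k$
of which each have at least $t^2-2k-1$ neighbors outside the tree. For a given labeled tree with $k$
marked vertices, these requirements involve disjoint sets of edges. By \eqref{eq:deg}, they hold
with probability at most $(K\rho_n)^{l-1}n^{-k\eta^2}$ for large $n$. Summing over the marked trees
gives $O(nD^{2k}n^{-3})=O(1/n)$.

Outside this event and under \eqref{eq:codeg}, the row sums of $\cPi\bA^2\cPi$ are at most $m+7k$,
and those of $\cPi\bA\cPi$ are at most $k$. Therefore
\[
\nm{\bA-\bPi\bA\bPi}\le\nm{\bPi\bA\cPi+\cPi\bA\bPi}+\nm{\cPi\bA\cPi}
\le\nm{\bA\cPi}+k\le\sqrt{m+7k}+k .
\]
Together with \eqref{eq:low}, this gives $\lambda_{p+1}(\bA)\le(1-\eps/8)\lambda$ for large $n$,
and proves \eqref{eq:gap}. \qed

\subsection{Proof of Theorem \ref{thm:threshold}(ii)}

\textbf{Step 1: stars overtake the signal.} We show that, with probability tending to one,
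\begin{equation}\label{eq:stars}
\lambda_p(\bA)\ge(1+\eps/3)\lambda .
\end{equation}
Here $D\le\log n$ for large $n$. We have $\nF\bP^2\ge D^2/K^2$ and $0\le P_{jk}\le K\rho_n$.
So for a small $c>0$, at least $2cn$ vertices $j$ each have at least $2cn$ indices $k$ with
$P_{jk}\ge c\rho_n$. Let $\cV$ consist of $\lfloor cn\rfloor$ such vertices. Their numbers of
neighbors in $\cV^c$ are independent, and each stochastically dominates
$\mathrm{Binomial}(\lceil cn\rceil,c\rho_n)$. With $m=\lceil(1+\eps)\lambda^2\rceil$, each number is
at least $m$ with probability at least
\[
(c^2D/m)^me^{-O(D)}=\exp\{-(1+\eps+o(1))\lambda^2\log\lambda\}\ge n^{-1+\eps/2}.
\]
With probability tending to one, we can therefore choose $p$ centers in $\cV$ and $m$ neighbors in
$\cV^c$ for each center. Make the choice using only the edges between $\cV$ and $\cV^c$. With
conditional probability $1-O(m^2\rho_n)\to1$, there is no edge or loop among the centers or among
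the chosen neighbors.

The subgraph induced on these vertices is then bipartite. Let $\bB$ be its biadjacency matrix, with
$p$ rows. The diagonal entries of $\bB\bB\T$ are at least $m$, and by \eqref{eq:codeg} the other
entries are at most $7$. Interlacing gives $\lambda_p(\bA)\ge\sqrt{m-7p}$, which proves
\eqref{eq:stars}.

\textbf{Step 2: failure of the approximation.} Suppose that $n^{-1}\sum_j\dist(\bT_j)\to0$ along a
subsequence. Balls are convex, so the set $\cB=\{j:\nm{\bT_j}>D^{1/4}\}$ has size $\op(n)$.
Since $\bV_j\preceq s^2\bI$, on the event \eqref{eq:stars} we have
\[
\nm{\be_j\T(\bY\bL^\alpha-\bU\bLam^\alpha)}\lesssim D^{\alpha-1/4}n^{-1/2}\qquad(j\notin\cB).
\]
Let $\bx$ be the $p$th column of $\bU$, and let $\widetilde\bx$ be $\bx$ with its entries in $\cB$
set to zero. The entries of $\bx$ are $O(n^{-1/2})$, so $\nm{\widetilde\bx}^2=1-\op(1)$. Looking at
the $p$th coordinate of $\widetilde\bx\T\bY\bL^\alpha$, we get
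\begin{equation}\label{eq:contra}
(1-\op(1))\lambda^\alpha\le\nm{\widetilde\bx\T\bY\bL^\alpha}
=\nm{\widetilde\bx\T\bA\bY\bL^{\alpha-1}}\le\nm{\bA\widetilde\bx}\,\lambda_p(\bA)^{\alpha-1}.
\end{equation}
By (F2), $\nm{\bA\bx}\le\lambda+\Op(\sqrt D)$. The Cauchy--Schwarz and Young inequalities give
\[
\nm{\bA^2\one}^2\le\sum_{j,k}A_{jk}\deg(j)\deg(k)^2\le\sum_j\deg(j)^4=\Op(nD^4).
\]
As $\bA$ is entrywise nonnegative,
\[
\nm{\bA(\bx-\widetilde\bx)}^2\lesssim n^{-1}\one_\cB\T\bA^2\one
\le n^{-1}|\cB|^{1/2}\nm{\bA^2\one}=\op(D^2).
\]
Hence $\nm{\bA\widetilde\bx}\le(1+\op(1))\lambda$. Since $\alpha<1$, the bounds \eqref{eq:stars} and
\eqref{eq:contra} contradict each other. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

We show that the skewness of the linear term survives in $\bT_i$. Use the notation of
Proposition \ref{prop:loo} and its proof, with $S=[n]$, $\bF=\bE'$, $\cG_0$ the whole space, and
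$\eps/8$ in place of $\eps$. The entries of $\bE$ are bounded by one, so
$\mathrm{var}(\nm\bg^2)=O(D)$ and
\[
\E a^4\le n\sum_j\E\nm{\be_j\T\bE'\bQ}^4\lesssim n^2(\rho_n^2+\rho_n/n)\lesssim D^2 .
\]
Also $\E b^2=O(\rho_n)$. By Chebyshev's inequality, \eqref{eq:gap} and \eqref{eq:v},
\begin{equation}\label{eq:second}
\E\delta^4=O(D^{-2}),\qquad\prob(\cO^c)=O(1/D),\qquad\E\Delta^2=O(1/D).
\end{equation}

By the Perron--Frobenius theorem, there is $\bom\in\R^p$ such that $\bU\bom$ has nonnegative
entries and $\bom\T\bV_i\bom=1$. Then $\nm\bom\lesssim\rho_n^{-1/2}$. Define
\[
Z_*=\bom\T\bV_i^{1/2}\bT_i,\quad Z_0=\bg\T\bU\bom,\quad Z_1=\bg\T(\bY'-\bU)\bom,\quad
X=\sqrt D\,(Z_*-Z_0-Z_1)1_\cO .
\]
By \eqref{eq:second} and (F2), $\E Z_1^2=O(1/D)$ and $\E X^2=O(1)$. Let $z\sim\mathrm N(0,1)$.
Fix an odd, smooth, compactly supported $f$ with $\E f'(z)=0$ and $\E f'''(z)=1$. Such an $f$
exists because these expectations equal $\E zf(z)$ and $\E(z^3-3z)f(z)$. Taylor's formula on $\cO$
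and \eqref{eq:second} give
\begin{equation}\label{eq:taylor}
\E f(Z_*)=\E f(Z_0)+\E\{f'(Z_0)Z_1\}+D^{-1/2}\E\{f'(Z_0)X\}+O(1/D).
\end{equation}

\textbf{Step 1: the first term.} Write $Z_0=\sum_jc_jg_j$, where $c_j=\bu_j\T\bom$ satisfies
$0\le c_j\lesssim D^{-1/2}$. For large $n$, $\E g_j^3=(1-2P_{ij})\E g_j^2\ge\E g_j^2/2$. Since
$\sum_jc_j^2\E g_j^2=1$ and $\sum_j\E g_j^2\le KD$, H\"older's inequality gives
\[
\kappa_3:=\sum_jc_j^3\E g_j^3\ge\tfrac12(KD)^{-1/2}.
\]
Replace the summands one at a time by Gaussians of the same variance, and expand $f$ to third
order. The sums of third and fourth absolute moments are $O(D^{-1/2})$ and $O(1/D)$. The $j$th
step contributes the leading term $c_j^3\E(g_j^3)\E f'''(Z^{(j)})/6$, where $Z^{(j)}$ is the hybrid
sum without its $j$th term. A second replacement shows that $\E f'''(Z^{(j)})=1+O(D^{-1/2})$,
uniformly in $j$. As $\E f(z)=0$,
\[
\E f(Z_0)=\kappa_3/6+O(1/D).
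\]
Likewise, $\E f'(Z_0)\to\E f'(z)=0$.

\textbf{Step 2: the second term.} It equals $\E\{\bx\T(\bY'-\bU)\bom\}$, where
$\bx=\E\{f'(Z_0)\bg\}$ is deterministic. From
$\nm\bx^2=\E\{f'(Z_0)\bx\T\bg\}\lesssim s\nm\bx$ we get $\nm\bx\lesssim\rho_n^{1/2}$. On $\cG$,
\eqref{eq:identity} for $\bG=\bF$ and $\alpha=0$ gives
\[
\nm{\bx\T(\bY'-\bU)\bLam}\lesssim\nm{\bx\T\bF\bU}+\delta\nm{\bF\bx}+\nm\bx(b+\lambda\delta^2).
\]
By (F2) and \eqref{eq:second}, the right side has expectation $O(\nm\bx)$. The second term in
\eqref{eq:taylor} is therefore $O(\nm\bx\nm\bom/D)=O(1/D)$.

\textbf{Step 3: the third term.} We show that $X$ is $\cF$-measurable up to an error $\op(1)$.
Work on $\cO$, where $\bL$ and $\bL'$ have all eigenvalues of order $D$. By \eqref{eq:sizes},
\eqref{eq:loo} and (F2),
\[
\nm{\bg\T\bY'}+\nm{\bg\T\bY}+\nF{\bN\bY'}=\Op(\rho_n^{1/2}),\quad
\nF{\bY-\bY'}=\Op(\rho_n^{1/2}/D),\quad\nm{\bJ-\bI}=\Op(1/D).
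\]
In particular, $\bg\T\bY(\bJ-\bI)=\op(n^{-1/2})$. The two eigenvalue equations imply
\begin{align}
\bL-\bL'&=\bL(\bI-\bY\T\bY')-(\bI-\bY\T\bY')\bL'+\bY\T\bN\bY',\label{eq:e1}\\
(\bY-\bY')\bL'&=\bN\bY'+\bA(\bY-\bY')-\bY(\bL-\bL').\label{eq:e2}
\end{align}
By \eqref{eq:e1}, $\nF{\bL-\bL'}=\Op(\rho_n^{1/2})$. By (F1), $\nF{\bJ-\bJ'}=\Op(\rho_n^{1/2}/D)$.
Hence $\bH-\bH'=\bQ\T\bP(\bY\bJ-\bY'\bJ')=\Op(\rho_n^{1/2})$. Since $\rho_n\to0$,
\[
\bq_i\T\bH=\bq_i\T\bH'+\op(n^{-1/2}).
\]
Next multiply \eqref{eq:e2} on the left by $\bg\T$. We have
\[
\bg\T\bN\bY'=g_i\bg\T\bY'+(\nm\bg^2-g_i^2)\be_i\T\bY'=(\E\nm\bg^2)\be_i\T\bY'+\Op(\rho_n^{1/2}).
\]
Also $\E\nm{(\bP+\bF)\bg}^2\le s^2\E\nF{\bP+\bF}^2=O(D^2)$ and $\nm{\bN\bg}=O(D)$, so
$\nm{\bA\bg}=\Op(D)$. The other two terms from \eqref{eq:e2} are thus $\Op(\rho_n^{1/2})$, and
\[
\bg\T(\bY-\bY')=(\E\nm\bg^2)\be_i\T\bY'(\bL')^{-1}+\op(n^{-1/2}).
\]
Since $\sqrt D\nm\bom\lesssim\sqrt n$, the decomposition \eqref{eq:decomp} shows that $X=X'+\op(1)$, where
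\[
X'=\sqrt D\,\big\{(\E\nm\bg^2)\be_i\T\bY'(\bL')^{-1}+\bq_i\T\bH'\big\}\bom\,1_\cG .
\]
The variable $X'$ is $\cF$-measurable, so it is independent of $Z_0$. Let $\psi_R$ denote clipping to
$[-R,R]$. Using $\E X^2=O(1)$ and bounded convergence, for each fixed $R$,
\[
\E\{f'(Z_0)X\}=\E f'(Z_0)\,\E\psi_R(X')+o(1)+O(1/R)=o(1)+O(1/R).
\]
Letting $R\to\infty$ shows that $\E\{f'(Z_0)X\}\to0$.

\textbf{Step 4: conclusion.} Steps 1--3 give $\E f(Z_*)\ge cD^{-1/2}$ for large $n$. Let $\cN$ be a
Gaussian law with $\dist(\bT_i,\cN)\le D^{-1/2}$; for other laws there is nothing to prove. Let
$\mathrm N(m,\varsigma^2)$ be its projection on the unit vector $\bV_i^{1/2}\bom$. By
Theorem \ref{thm:threshold}(i), this projection is within $O(D^{-1/2})$ of $\mathrm N(0,1)$ in
Kolmogorov distance. Hence $|m|+|\varsigma-1|=O(D^{-1/2})$. Since
$\E f(z)=\E f'(z)=\E zf'(z)=0$, Taylor's formula gives $\E f(m+\varsigma z)=O(1/D)$. Integrating by
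parts,
\[
\nm{f'}_{L^1}\,\dist(\bT_i,\cN)\ge|\E f(Z_*)-\E f(m+\varsigma z)|\ge cD^{-1/2}-O(1/D),
\]
uniformly over such $\cN$. \qed

\end{document}
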